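\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[An elementary proof that TCPE is coanalytic complete]{An elementary proof that topological completely positive entropy is coanalytic complete in $\mathbb Z^2$-SFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Westrick proved that topological completely positive entropy (TCPE) is a
$\Pi^1_1$-complete property of $\mathbb Z^2$-SFTs, and that every nonzero
computable ordinal is the TCPE rank of such an SFT. We give a short proof of
both theorems. It needs no hierarchical tiling and no simulation theorem, only
halting computations drawn in finite rectangles. The SFTs it produces have
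dense periodic points.
\end{abstract}

\maketitle

\section{Introduction}

A shift of finite type (SFT) over $\Z$ is described by a finite graph, and much
of its dynamics can be read off that graph. Over $\Z^2$, local rules can draw
the run of a Turing machine \cite{Wang}, and natural dynamical questions turn
into questions of computability \cite{Berger,HM}. An extreme example concerns
\emph{topological completely positive entropy} (TCPE), the property that every
factor with more than one point has positive entropy \cite{Blanchard1992}.

Pavlov \cite{Pavlov2014,Pavlov2018} found one combinatorial condition that is
necessary for a $\Z^d$-SFT to have TCPE, and another that is sufficient. He
showed that the first is not sufficient, and Barbieri and Garc\'ia-Ramos
\cite{BGR} showed that the second is not necessary. Westrick then ruled out
every arithmetic characterization at once.

\begin{theorem}[Westrick \cite{Westrick}]\label{thm:complete}
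The set of $\Z^2$-SFTs that have TCPE is $\Pi^1_1$-complete.
\end{theorem}

Barbieri and Garc\'ia-Ramos also attached to each system with TCPE an ordinal
$\alpha\geq 1$, its TCPE rank. Westrick showed by a boundedness argument that
the rank of an SFT is a computable ordinal. Her second main theorem is the
converse.

\begin{theorem}[Westrick \cite{Westrick}]\label{thm:ranks}
Every computable ordinal $\alpha\geq 1$ is the TCPE rank of a $\Z^2$-SFT.
\end{theorem}

The proof in \cite{Westrick} codes a tree by nested seas of squares and enforces
the coding with a purpose-built version of the self-simulating tilings of
\cite{DRS}. This machinery itself obstructs TCPE, so it is repaired twice. Trap
zones, adapted from \cite{DR}, make every fragment of computation recur.
Pavlov's distortion construction \cite{Pavlov2018} then removes the rigid grid.

We prove both theorems without any of these steps. Our configurations have two
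layers, each with a \emph{slope} in the circle $\T=\mathbb R/\Z$. The slopes may
differ only if a halting computation certifies that they lie in the same gap of
a given effectively closed set $K\subseteq\T$. Either layer may be partly
erased, and the computation is erased with it. However, erasures of one layer
must run horizontally across the plane, erasures of the other must run
vertically, and the two may not cross. So one layer is always intact and
remembers a slope, while the computation can be confined to finite islands and
needs no repair. The resulting SFT has TCPE exactly when $K$ is countable, and
its rank is governed by the Cantor--Bendixson derivatives of $K$. As a
by-product, both theorems hold with SFTs whose periodic points are dense.

Several ideas come from earlier work. The plan of matching the TCPE hierarchy
with a derivative on a space of invariants, and the device of repeating each
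node of a tree infinitely often, are Westrick's. The use of the slope of
balanced sequences as an obstruction to TCPE in an SFT is due to Pavlov
\cite{Pavlov2018}, building on an example of Hochman. Our slope-carrying SFT is
a variant of that example. Its configurations are essentially the Sturmian
lattices of Akiyama, Hamada and Ito (see \cite{AHI}), and its defining equation
appears in an example of Kari and Szabados \cite{KS}. Salo \cite{Salo} realized
all countable ranks by $\Z$-subshifts. From him we take the idea of running the
closure process on a circle, which makes limit ranks available. Darji and
Garc\'ia-Ramos \cite{DGR} reduced countability of compact sets to TCPE of
interval maps. The new ingredient is the erasing construction of
Section~\ref{sec:erase}. The only result of local entropy theory that we quote
is Theorem~\ref{thm:blanchard} below.

\section{Preliminaries}

\subsection{Subshifts and TCPE}

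Let $A$ be a finite alphabet. A \emph{configuration} is an element of
$A^{\Z^2}$, and a \emph{pattern} is an element of $A^S$ with $S\subseteq\Z^2$
finite. A \emph{subshift} is a closed set of configurations that is invariant
under the shifts $\sigma^g$, $g\in\Z^2$. It is an \emph{SFT} if it is defined by
forbidding finitely many patterns. An SFT is given to an algorithm as its
alphabet together with such a list. A configuration is \emph{periodic} if it is
invariant under $N\Z^2$ for some $N\geq1$.

For an open cover $\mathcal U$ of a subshift $X$, let $\mathcal N_n(\mathcal U)$
be the least size of a subcover of
$\bigvee_{g\in[0,n)^2}\sigma^{-g}\mathcal U$, and let
$h(\mathcal U)=\lim_n n^{-2}\log\mathcal N_n(\mathcal U)$. Distinct points
$x,x'$ form an \emph{entropy pair} if $h(\{X\setminus U,X\setminus U'\})>0$ for
all disjoint closed neighborhoods $U$ of $x$ and $U'$ of $x'$. It is enough to
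test arbitrarily small cylinders. Let $E_1\subseteq X^2$ consist of the entropy
pairs and the diagonal.

\begin{theorem}[Blanchard \cite{Blanchard1993}, Kerr and Li \cite{KL}; see
{\cite[Section 2.1]{BGR}}]\label{thm:blanchard}
The relation $E_1$ is closed. The subshift $X$ has TCPE if and only if $X^2$ is
the only closed equivalence relation on $X$ that contains $E_1$.
\end{theorem}

The hierarchy of \cite{BGR} builds the least such relation from below. For odd
$\alpha$, let $E_{\alpha+1}$ be the transitive closure of $E_\alpha$. For even
$\alpha$, including limits, let $E_{\alpha+1}$ be its topological closure. At
limit stages take unions. Then $X$ has TCPE if and only if $E_\alpha=X^2$ for
some $\alpha$, and the least such $\alpha$ is the \emph{TCPE rank} of $X$.

We recognize entropy pairs by two standard observations.

\begin{lemma}\label{lem:pairs}
Let $x,x'\in X$.
\begin{enumerate}
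\item Suppose every finite subset of $\Z^2$ lies in a finite set $S$ with the
following property: for some $N$, every way of placing $x\uhr S$ or $x'\uhr S$
on each translate $S+g$, $g\in N\Z^2$, extends to a point of $X$. Then
$(x,x')\in E_1$.
\item If $(x,x')\in E_1$, then any pattern of $x$ and any pattern of $x'$ appear
together in some point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x\neq x'$. Let $U,U'$ be the cylinders of $x\uhr S$ and
$x'\uhr S$ for a large $S$, and let $\mathcal U=\{X\setminus U,X\setminus U'\}$.
In (1), two points made with different choices at some $g\in[0,n)^2$ never lie
in the same member of the refined cover, so $h(\mathcal U)\geq N^{-2}\log 2$. If
the conclusion of (2) fails, then for large $S$ each orbit avoids $U$ or avoids
$U'$. Hence $\mathcal N_n(\mathcal U)\leq2$ for all $n$, and $h(\mathcal U)=0$.
\end{proof}

\subsection{Effective descriptive set theory}

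A subset of $\omega$ is $\Pi^1_1$ if it is defined by a universal quantifier over
$\omega^\omega$ followed by an arithmetic condition. It is
\emph{$\Pi^1_1$-complete} if, in addition, every $\Pi^1_1$ set is computably
many-one reducible to it.

A \emph{tree} is a nonempty subset of $\omega^{<\omega}$ closed under initial
segments. It is \emph{well-founded} if it has no infinite path. In that case its
nodes have ranks $r(v)=\sup\{r(v')+1: v'\text{ properly extends }v\}$, so leaves
have rank $0$. The rank of the tree is the rank of its root. We use two
classical facts \cite{Sacks}.
\begin{itemize}
\item For each $\Pi^1_1$ set $B\subseteq\omega$ there are uniformly computable
trees $T_e$ such that $e\in B$ if and only if $T_e$ is well-founded.
\item Each computable ordinal is the rank of a computable tree, namely the tree
of decreasing sequences in a computable well-order of that type.
\end{itemize}

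The upper bound in Theorem~\ref{thm:complete} is routine, and we argue as in
\cite{Westrick}.

\begin{prop}\label{prop:upper}
The set of $\Z^2$-SFTs that have TCPE is $\Pi^1_1$.
\end{prop}

\begin{proof}
Describe a closed subset of a finite power of $A^{\Z^2}$ by a set of excluded
cylinders. By compactness, inclusion between two closed sets is arithmetic in
their descriptions. In particular, for a cover $\mathcal U$ of an SFT $X$ by
clopen sets, the numbers $\mathcal N_n(\mathcal U)$ are uniformly arithmetic.
So $E_1$ has a uniformly arithmetic description: exclude from $X^2$ every product
$U\times U'$ of disjoint cylinders with
$h(\{X\setminus U,X\setminus U'\})=0$. Symmetry and transitivity of a closed
relation are inclusions between closed subsets of $X^2$ and of $X^3$. Thus the
criterion of Theorem~\ref{thm:blanchard} says that every description of a closed
subset of $X^2$ satisfies a certain arithmetic condition.
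\end{proof}

A closed set $K\subseteq\T$ is \emph{effectively closed} if one can computably
enumerate the intervals $[q,q']$ with rational endpoints whose image in $\T$
misses $K$. The Cantor--Bendixson derivatives of $K$ are defined as follows:
$K^{(0)}=K$, the set $K^{(\beta+1)}$ consists of the non-isolated points of
$K^{(\beta)}$, and at limits one takes intersections. If $K$ is countable, then
some $K^{(\beta)}$ is empty. Otherwise there is a nonempty perfect set contained
in every $K^{(\beta)}$ \cite[Section 6]{Kechris}.

\subsection{SFT computation}

We need only Wang's drawing of a Turing machine run, placed in the boxes of a
grid. Our machines are deterministic and have a one-way infinite tape, which
initially holds an infinite input over $\{-1,0,1\}$. They never try to leave the
tape. A configuration \emph{carries} a sequence $a$ if every cell of column $i$
displays $a(i)$. It carries a set $V\subseteq\Z$ if it carries the indicator
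function $1_V$.

\begin{lemma}\label{lem:grid}
From a machine $M$ one can compute an SFT $G_M$, each point of which carries a
sequence $a\in\{-1,0,1\}^\Z$ and a set $V\subseteq\Z$, with the following
properties.
\begin{enumerate}
\item If $i<i+n$ are consecutive elements of $V$, then $M$ halts on the input
$a(i)a(i+1)\cdots$ having visited at most $n$ tape cells.
\item Every pair $(a,\emptyset)$ is carried by some point. So is $(a,n\Z)$,
provided that for every $i$ the machine halts on $a(i)a(i+1)\cdots$ in fewer
than $n$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Besides $a$ and $V$, a point has a set $H$ of marked rows and bits
$c(i,j)\in\{0,1\}$, subject to
\begin{equation}\label{eq:grid}
c(i+1,j+1)=c(i,j)+1_V(i)-1_H(j).
\end{equation}
Each cell also holds a tape symbol, and possibly a head in some state of $M$.
These obey three local rules.
\begin{itemize}
\item In a row $j\in H$, cell $i$ holds the symbol $a(i)$. It holds a head
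exactly when $i\in V$, and that head is in the initial state.
\item A row $j\notin H$ results from row $j-1$ by one step of every head, where
halted heads stay put. Heads may not collide, nor pass between columns $i-1$ and
$i$ when $i\in V$.
\item If $j\in H$, then all heads in row $j-1$ have halted.
\end{itemize}

For (1), sum \eqref{eq:grid} along a diagonal through columns $i,\dots,i+n$.
This shows that $H$ meets every interval of $n+1$ integers. Between two
consecutive marked rows, columns $i,\dots,i+n-1$ display the required run.

For (2) with $V=\emptyset$, take $H=\emptyset$, $c=0$, a constant tape and no
heads. With $V=n\Z$, take $H=n\Z$ and
$c(i,j)=\lceil i/n\rceil-\lceil j/n\rceil-\lfloor (i-j)/n\rfloor$, and draw the
runs in the $n\times n$ boxes.
\end{proof}

The lemma makes no claim about the computations in an infinite box, and we will
not need one.

\subsection{Overview of the paper}

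In Section~\ref{sec:construction} we build an SFT $X_K$ from an effectively
closed set $K\subseteq\T$ and determine its relation $E_2$. This already gives
an example of rank 3. In Section~\ref{sec:hierarchy} we see that each later pair
of closure operations takes one derivative of $K$, and we obtain both theorems by
choosing $K$ suitably.

\section{A $\Z^2$-SFT for each effectively closed set}\label{sec:construction}

\subsection{An SFT whose points have a slope}

\begin{definition}
Let $Y$ be the set of $y\in\{0,1\}^{\Z^2}$ that can be written as
\[
y(i,j)=f_1(i)+f_2(j)+f_3(-i-j)\qquad\text{with } f_1,f_2,f_3:\Z\to\Z.
\]
\end{definition}

Thus points of $Y$ come from triples satisfying the symmetric condition
\begin{equation}\label{eq:triple}
f_1(i)+f_2(j)+f_3(k)\in\{0,1\}\qquad\text{whenever } i+j+k=0.
\end{equation}
For example, suppose that $\rho_1+\rho_2+\rho_3=2$ and that $\tau n+\rho_1$ is
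not an integer for any $n\in\Z$. Then
\begin{equation}\label{eq:floors}
f_\ell(n)=\lfloor \tau n+\rho_\ell\rfloor\qquad(\ell=1,2,3)
\end{equation}
satisfies \eqref{eq:triple}, since the sum there is an integer strictly between
$-1$ and $2$.

The set $Y$ is an SFT. With $\Delta_g y(h)=y(h+g)-y(h)$, it is defined by the
single rule $\Delta_{(1,-1)}\Delta_{(1,0)}\Delta_{(0,1)}y=0$. Every point of $Y$
obeys this rule. Conversely, the rule says that
$\Delta_{(1,0)}\Delta_{(0,1)}y$ is a function of $i+j$. Choose $F:\Z\to\Z$ having
this function as its second difference. Then $y(i,j)-F(i+j)$ is annihilated by
$\Delta_{(1,0)}\Delta_{(0,1)}$, so it has the form $f_1(i)+f_2(j)$.

A \emph{$d$-increment} of $f$ is a number of the form $f(n+d)-f(n)$.

\begin{lemma}\label{lem:slope}
Let $y\in Y$ be given by $f_1,f_2,f_3$.
\begin{enumerate}
\item For $\ell\neq m$, a $d$-increment of $f_\ell$ and a $d$-increment of $f_m$
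differ by at most $1$.
\item There is a real $\tau$ such that $|f_\ell(n+d)-f_\ell(n)-\tau d|\leq1$ for
all $\ell,n,d$.
\item The \emph{slope} $\theta(y)=\tau\bmod 1$ depends only on $y$. The map
$\theta:Y\to\T$ is continuous, shift-invariant and onto, and periodic points
have rational slope.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry take $\ell=1$ and $m=2$. Subtract the instances of
\eqref{eq:triple} at $(n+d,n',k)$ and $(n,n'+d,k)$, where $k=-n-n'-d$.

(2) By (1), the $1$-increments of $f_2$ are bounded, so $f_2(N)/N$ has a limit
point $\tau$ as $N\to+\infty$. It is enough to treat $d\geq1$. Up to an error
tending to $0$, the number $d f_2(N)/N$ is an average of $d$-increments of $f_2$.
So by (1), every $d$-increment of $f_1$ or $f_3$ is within $1$ of $\tau d$. In
particular $f_1(N)/N\to\tau$, and the same argument with $f_1$ in place of $f_2$
bounds the increments of $f_2$.

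(3) Put $Dy(i,j)=y(i+1,j-1)-y(i,j)$. Then
\begin{equation}\label{eq:D}
Dy(i,j)=\big(f_1(i+1)-f_1(i)\big)-\big(f_2(j)-f_2(j-1)\big).
\end{equation}
Modulo $1$, the average of $Dy$ over any $m$ consecutive cells of any row is
therefore within $1/m$ of $\tau$. This proves everything except surjectivity,
which follows from \eqref{eq:floors}.
\end{proof}

\begin{lemma}\label{lem:periodic}
Periodic points are dense in $Y$.
\end{lemma}

\begin{proof}
Let $f_1,f_2,f_3,\tau$ be as above and let $L\geq1$. It suffices to find a triple
that agrees with this one on $[-L,L]$ and gives a periodic point of $Y$.

\textbf{Case 1.} Suppose $\tau=p/q$ in lowest terms, and both $p-1$ and $p+1$
occur as $q$-increments. By Lemma~\ref{lem:slope}(1) they occur for the same
function, say $f_3$, and all $q$-increments of $f_1$ and $f_2$ equal $p$. Take a
multiple $N>2L$ of $q$ and define
\[
f_3'(k+mN)=f_3(k)+m\tau N\qquad(-L\leq k<N-L,\ m\in\Z).
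\]
If $i+j+k+mN=0$, then
\[
f_1(i)+f_2(j)+f_3'(k+mN)=f_1(i+mN)+f_2(j)+f_3(k)\in\{0,1\}.
\]
So $f_1,f_2,f_3'$ give a point of $Y$. It is periodic because all their
$N$-increments equal $\tau N$.

\textbf{Case 2.} Otherwise, we claim there is a rational $\tau'$ such that
\begin{equation}\label{eq:strict}
|f_\ell(n+d)-f_\ell(n)-\tau'd|<1\qquad\text{for all $\ell$, all $n$ and all }|d|\leq 3L.
\end{equation}
We may take $d\geq1$, and only finitely many values of increments are involved.
When $\tau d\notin\Z$, the bound in Lemma~\ref{lem:slope}(2) is strict and
survives a small change of $\tau$. This leaves the case where $\tau=p/q$ in
lowest terms and $q$ divides $d$. If $p-1$ is not a $q$-increment, then all
$q$-increments are at least $p$. Each such $d$-increment is then $\tau d$ or
$\tau d+1$, and we take $\tau'$ slightly above $\tau$. If instead $p+1$ is not a
$q$-increment, we take $\tau'$ slightly below $\tau$. This proves the claim.

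Let $u_\ell(n)=f_\ell(n)-\tau'n$, and let $u_\ell^-$ and $u_\ell^+$ be its
minimum and maximum on $[-L,L]$. By \eqref{eq:strict}, $u_\ell^+<u_\ell^-+1$.
For $i,j,k\in[-L,L]$ and $d=i+j+k$, condition \eqref{eq:triple} gives
$u_1(i)+u_2(j)+u_3(k-d)\in\{0,1\}$. Then \eqref{eq:strict} gives
$-1<u_1(i)+u_2(j)+u_3(k)<2$. Hence
\[
\textstyle\sum_\ell u_\ell^+<2<\sum_\ell(u_\ell^-+1).
\]
So we can choose $\rho_\ell\in(u_\ell^+,u_\ell^-+1)$ with sum $2$ and with
$\rho_1$ irrational. The functions $\lfloor\tau'n+\rho_\ell\rfloor$ agree with
$f_\ell$ on $[-L,L]$. They give a point of $Y$ as in \eqref{eq:floors}, and it is
periodic because $\tau'$ is rational.
\end{proof}

\subsection{Comparing two slopes with SFT computation}

Fix an effectively closed set $K\subseteq\T$. Write $s\sim_0t$ if $s=t$, or if
$s$ and $t$ lie in the same component of $\T\setminus K$.

Say that $a\in\{-1,0,1\}^\Z$ \emph{tracks} $y\in Y$ if $Dy(i,j)-a(i)$ is constant
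along each row. By \eqref{eq:D}, this means that $a(i)$ equals
$f_1(i+1)-f_1(i)$ plus a fixed integer. So $a$ has a mean $\bar a\in\mathbb R$,
congruent to $\theta(y)$ modulo $1$, and
\begin{equation}\label{eq:mean}
\Big|\sum_{i\in I}a(i)-|I|\,\bar a\Big|\leq1\qquad\text{for every finite interval } I\subseteq\Z.
\end{equation}
Conversely, every representative of $\theta(y)$ in $(-1,1)$ is the mean of a
sequence that tracks $y$. Indeed, add the appropriate integer to the
$1$-increments of $f_1$. The resulting terms are within $1$ of their mean, so
they lie in $\{-1,0,1\}$.

Let $M$ be the following machine. For $m=1,2,\dots$ it computes the average
$\mu_m$ of the first $m$ input symbols, while enumerating the intervals that miss
$K$. It halts when it finds an $m$ for which $[\mu_m-6/m,\mu_m+6/m]$ misses $K$.

\begin{definition}
A point of $W_K$ consists of a \emph{first layer} $y\in Y$, a \emph{second layer}
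$y'\in Y$, a point of $G_M$ carrying $(a,V)$, and two further carried sequences
$a'\in\{-1,0,1\}^\Z$ and $b\in\{-3,\dots,3\}^\Z$. We require that $a$ tracks $y$,
that $a'$ tracks $y'$, and that
\[
b(i+1)=a(i)-a'(i)+\begin{cases}b(i)&\text{if } i\notin V,\\ 0&\text{if } i\in V.\end{cases}
\]
\end{definition}

These conditions are local, so $W_K$ is an SFT. The sequence $b$ is a running
total of $a-a'$, reset at the elements of $V$.

\begin{lemma}\label{lem:W}
The SFT $W_K$ has the following properties.
\begin{enumerate}
\item The layers $y,y'$ of any point satisfy $\theta(y)\sim_0\theta(y')$.
\item Any $y,y'\in Y$ of equal slope are the layers of some point.
\item If $s\notin K$, then for every $t$ close enough to $s$, some point has
layers of slopes $s$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|V|\leq1$, then the partial sums of $a-a'$ are bounded, so
$\bar a=\bar a'$. Otherwise let $i<i+n$ be consecutive in $V$. The sum of $a-a'$
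over $[i,i+n)$ is $b(i+n)$, so $n|\bar a-\bar a'|\leq5$ by \eqref{eq:mean}. By
Lemma~\ref{lem:grid}(1), $M$ halts on $a(i)a(i+1)\cdots$ with some $m\leq n$. Now
$|\bar a-\mu_m|\leq1/m$ and $|\bar a'-\mu_m|\leq 1/m+5/n\leq 6/m$. So both means
lie in an interval that misses $K$.

(2) Choose tracking sequences with $\bar a=\bar a'$, and take $V=\emptyset$ and
$b(0)=0$. Then $|b(i)|\leq2$ for all $i$, by \eqref{eq:mean}.

(3) Choose $y$ of slope $s$, tracked by $a$ with $\bar a\in(-1,1)$. Choose $m$
so that $[\bar a-7/m,\bar a+7/m]$ misses $K$. Then $M$ halts on every input with
$|\mu_m-\bar a|\leq1/m$. These inputs form a compact set, so there is an $n$ such
that $M$ halts on each of them in fewer than $n$ steps. By \eqref{eq:mean} they
include every $a(i)a(i+1)\cdots$. Thus some point of $G_M$ carries $(a,n\Z)$. If
$t$ is close enough to $s$, any $y'$ of slope $t$ is tracked by some $a'$ with
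$|\bar a-\bar a'|\leq1/n$. Each $b(i)$ is then a sum of at most $n$ consecutive
terms of $a-a'$, so $|b(i)|\leq3$ by \eqref{eq:mean}.
\end{proof}

\subsection{Erasing a layer}\label{sec:erase}

Fix finite lists of forbidden patterns for $Y$ and $W_K$. We use cells of three
colors. A \emph{white} cell holds a symbol of $W_K$. In particular it has a
\emph{first bit} and a \emph{second bit}, from the two layers. A \emph{red} cell
holds only a first bit, and a \emph{blue} cell holds only a second bit.

\begin{definition}
Let $X_K$ be the SFT given by the following rules.
\begin{enumerate}
\item[(X1)] No forbidden pattern of $W_K$ appears on white cells. No forbidden
pattern of $Y$ appears in the first bits of cells that have one, nor in the
second bits of cells that have one.
\item[(X2)] If $g$ is red, then each of the sets $g+\{(1,0),(1,1)\}$ and
$g-\{(1,0),(1,1)\}$ contains a red cell. If $g$ is blue, then each of the sets
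$g+\{(0,1),(-1,1)\}$ and $g-\{(0,1),(-1,1)\}$ contains a blue cell.
\item[(X3)] The right neighbor of a red cell is not blue.
\end{enumerate}
\end{definition}

These rules can be computed from a program that enumerates the intervals missing
$K$. Let $X_1$ be the set of points of $X_K$ with no blue cell, and let $X_2$ be
the set of those with no red cell. Both are subshifts, and $X_1\cap X_2=W_K$.
Reading first bits gives a continuous shift-commuting map $\pi_1:X_1\to Y$, and
reading second bits gives $\pi_2:X_2\to Y$.

\begin{lemma}\label{lem:union}
$X_K=X_1\cup X_2$.
\end{lemma}

\begin{proof}
Suppose a point has both a red and a blue cell. By (X2) it has a red path
$\{(i,\varphi(i)):i\in\Z\}$ and a blue path $\{(\psi(j),j):j\in\Z\}$, where
$\varphi$ has $1$-increments in $\{0,1\}$ and $\psi$ has $1$-increments in
$\{0,-1\}$. The integer $\psi(\varphi(i))-i$ drops by $1$ or $2$ each time $i$
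increases by $1$, so for some $i$ it equals $0$ or $1$. The value $0$ gives a
cell that is both red and blue, and the value $1$ violates (X3).
\end{proof}

The next lemma supplies all the entropy pairs that we need.

\begin{lemma}\label{lem:islands}
Let $\ell\in\{1,2\}$. If $x,x'\in X_\ell$ and $\pi_\ell(x)=\pi_\ell(x')$, then
$(x,x')\in E_1$. Moreover, periodic points are dense in $X_K$.
\end{lemma}

\begin{proof}
Take $\ell=1$. Use coordinates in the basis $(1,0),(1,1)$ of $\Z^2$, so that the
red steps in (X2) are the basis vectors and their negatives. Let $S=[-n,n]^2$ in
these coordinates. By Lemma~\ref{lem:periodic}, some periodic $y\in Y$ agrees
with $\pi_1(x)$ on $S$. Choose $N$ so that $y$ is invariant under $N\Z^2$, and so
large that no instance of a rule involves two of the \emph{islands} $S+g$,
$g\in N\Z^2$. On each island place $x\uhr S$ or $x'\uhr S$, chosen freely. Color
every other cell red, and give it its bit from $y$.

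We check that the result lies in $X_K$. It has no blue cells, so (X3) holds. Its
first bits form $y$. Any other violation of (X1) would consist of white cells. It
would then lie in a single island, and so occur in $x$ or $x'$. For (X2), first
consider a red cell in an island. The red neighbors that it had in $x$ or $x'$
are either copied with it or lie outside all islands, so they are still red. Now
consider a cell outside all islands. One of its coordinates is not in
$[-n,n]+N\Z$. Its two neighbors along the other basis vector share that
coordinate, so both are red.

Lemma~\ref{lem:pairs}(1) now gives $(x,x')\in E_1$. Placing $x\uhr S$ on every
island gives a periodic point that agrees with $x$ on $S$. For $\ell=2$, use blue
cells and the basis $(0,1),(-1,1)$. By Lemma~\ref{lem:union}, every point of
$X_K$ is then a limit of periodic points.
\end{proof}

\subsection{Slopes and entropy pairs}

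\begin{definition}
The \emph{slopes} of $x\in X_K$ are the values $\theta(\pi_\ell(x))$, for those
$\ell$ with $x\in X_\ell$.
\end{definition}

By Lemma~\ref{lem:union}, every point has one or two slopes. By
Lemma~\ref{lem:W}(1), they are $\sim_0$-equivalent. Each $s\in\T$ is the only
slope of some all-red point. Slopes are continuous in the following sense.
\begin{enumerate}
\item[(C)] If $x_n\to x$ and $s_n$ is a slope of $x_n$, then a subsequence of
$(s_n)$ converges to a slope of $x$.
\end{enumerate}
To see this, pass to a subsequence on which $s_n=\theta(\pi_\ell(x_n))$ with
$\ell$ fixed.

\begin{prop}\label{prop:E2}
If $(x,x')\in E_1$, then $x$ and $x'$ have a common slope. Furthermore,
$(x,x')\in E_2$ if and only if the slopes of $x$ are $\sim_0$-equivalent to those
of $x'$.
\end{prop}

\begin{proof}
Let $(x,x')\in E_1$. By Lemma~\ref{lem:pairs}(2), the restrictions of $x$ and
$x'$ to $[-n,n]^2$ appear together in some point $z_n$. Pass to a subsequence
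that lies in a single $X_\ell$. Suitable shifts of the $z_n$ converge to $x$, and
other shifts converge to $x'$. Hence $x,x'\in X_\ell$, and
$\theta(\pi_\ell(x))=\lim_n\theta(\pi_\ell(z_n))=\theta(\pi_\ell(x'))$. This
proves the first claim, and with it the forward direction of the second.

Next we show that the points with a given slope $s$ are all $E_2$-equivalent. Fix
$y_0\in Y$ of slope $s$. By Lemma~\ref{lem:W}(2), some $w_0\in W_K$ has layers
$(y_0,y_0)$. Suppose $x\in X_1$ and $\pi_1(x)$ has slope $s$. Choose $w\in W_K$
with layers $(\pi_1(x),y_0)$. By Lemma~\ref{lem:islands}, both $(x,w)$ and
$(w,w_0)$ lie in $E_1$. If instead $x\in X_2$ and $\pi_2(x)$ has slope $s$, use
layers $(y_0,\pi_2(x))$.

So each $s\in\T$ determines an $E_2$-class. By Lemma~\ref{lem:W}(3), this class
is a locally constant function of $s\in\T\setminus K$. It is therefore constant
on each component.
\end{proof}

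For example, let $K=\{\xi\}$, where $\xi=\sqrt2\bmod1$. Then $E_2$ has two
classes, the points of slope $\xi$ and the rest. The second class contains the
periodic points, so it is dense. Hence $E_3=X_K^2$, and $X_K$ has TCPE rank $3$.

\section{The TCPE hierarchy of these shifts}\label{sec:hierarchy}

\subsection{Slopes and the Cantor--Bendixson derivative}

Distinct points $s,t\in\T$ are the endpoints of two open arcs. A set
\emph{separates} $s$ and $t$ if it meets both arcs. No set separates a point from
itself.

\begin{definition}
For an ordinal $\beta>0$, write $s\sim_\beta t$ if $s=t$, or if for some
$\gamma<\beta$ one of the open arcs between $s$ and $t$ contains only finitely
many points of $K^{(\gamma)}$.
\end{definition}

The relations $\sim_\beta$, $\beta\geq0$, increase with $\beta$. At a limit,
$\sim_\beta$ is the union of the earlier relations.

\begin{lemma}\label{lem:circle}
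Let $\beta\geq0$.
\begin{enumerate}
\item The endpoints of a closed arc that misses $K^{(\beta)}$ are
$\sim_\beta$-related.
\item The topological closure $R_\beta$ of $\sim_\beta$ is the set of pairs not
separated by $K^{(\beta)}$.
\item The transitive closure of $R_\beta$ is $\sim_{\beta+1}$.
\end{enumerate}
In particular, every $\sim_\beta$ is an equivalence relation.
\end{lemma}

\begin{proof}
(1) This is clear for $\beta=0$. If $\beta=\gamma+1$, the arc meets $K^{(\gamma)}$
in a compact discrete set, which is finite. If $\beta$ is a limit, then by
compactness the arc misses $K^{(\gamma)}$ for some $\gamma<\beta$.

(2) An open arc that meets $K^{(\beta)}$ meets $K$, and contains infinitely many
points of $K^{(\gamma)}$ for each $\gamma<\beta$. So separated pairs are not
$\sim_\beta$-related. They form an open set, so they are not in $R_\beta$ either.
Conversely, if an open arc between $s$ and $t$ misses $K^{(\beta)}$, apply (1) to
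closed subarcs that exhaust it.

(3) If $s\sim_{\beta+1}t$ and $s\neq t$, then an open arc between them contains
finitely many points of $K^{(\beta)}$. Cutting it at these points gives an
$R_\beta$-chain. Conversely, an $R_\beta$-chain from $s$ to $t\neq s$ gives
finitely many closed arcs, each meeting $K^{(\beta)}$ at most in its endpoints.
Their union is connected and contains $s$ and $t$, so it contains one of the arcs
between them.
\end{proof}

Below, $2\beta$ is the ordinal product $2\cdot\beta$. Thus
$2(\lambda+n)=\lambda+2n$ for a limit $\lambda$ and finite $n$.

\begin{prop}\label{prop:hierarchy}
Let $\beta\geq0$ and $x,x'\in X_K$.
\begin{enumerate}
\item $(x,x')\in E_{2+2\beta}$ if and only if the slopes of $x$ are
$\sim_\beta$-equivalent to those of $x'$.
\item If $(x,x')\in E_{2+2\beta+1}$, then some slope of $x$ and some slope of
$x'$ are not separated by $K^{(\beta)}$.
\end{enumerate}
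\end{prop}

\begin{proof}
For each $\beta$, (2) follows from (1), (C) and Lemma~\ref{lem:circle}(2). We
prove (1) by induction. The case $\beta=0$ is Proposition~\ref{prop:E2}, and at
limits both sides are unions of the earlier relations.

Assume (1) for $\beta$. By (2), and because the slopes of a single point are
$\sim_0$-equivalent, an $E_{2+2\beta+1}$-chain of points gives an $R_\beta$-chain
of slopes. Conversely, let $(s,t)\in R_\beta$. Take $s_n\sim_\beta t_n$ with
$(s_n,t_n)\to(s,t)$, and take points $x_n,x_n'$ with slopes $s_n,t_n$. A limit
point of $(x_n,x_n')$ lies in $E_{2+2\beta+1}$, and by (C) its two coordinates
have $s$ and $t$ as slopes. Points with a common slope are $E_2$-equivalent, so
every $R_\beta$-chain of slopes lifts to an $E_{2+2\beta+1}$-chain of points. By
Lemma~\ref{lem:circle}(3), this proves (1) for $\beta+1$.
\end{proof}

\begin{theorem}\label{thm:countable}
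The SFT $X_K$ has TCPE if and only if $K$ is countable.
\end{theorem}

\begin{proof}
If $K$ is countable, then some $K^{(\beta)}$ is empty, and $\sim_{\beta+1}$ has a
single class. Otherwise a nonempty perfect set lies in every $K^{(\beta)}$. It
separates some $s$ and $t$, and then $s\not\sim_\beta t$ for all $\beta$. In both
cases apply Proposition~\ref{prop:hierarchy}(1).
\end{proof}

\subsection{Closed sets from trees}

Fix a computable map $\nu:\omega\to\omega$ that takes every value infinitely
often. Given a tree $T$, let $Z_T$ be the set of $z\in\{0,1\}^\omega$ such that
$(\nu(n_1),\dots,\nu(n_k))\in T$ whenever $z$ begins with
$0^{n_1}1\cdots0^{n_k}1$. This set is closed. Let $C_T\subseteq[0,1/3]$ be its
image under the embedding $z\mapsto\sum_{i\geq0}2z_i3^{-i-2}$.

\begin{lemma}\label{lem:trees}
If $T$ is ill-founded, then $C_T$ is uncountable. If $T$ is well-founded of rank
$\beta$, then $C_T$ is countable and $C_T^{(\beta)}=\{0\}$.
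\end{lemma}

\begin{proof}
An infinite path through $T$ has uncountably many coordinatewise preimages under
$\nu$, and they give distinct points of $Z_T$.

If $T$ is well-founded, then every $z\in Z_T$ has the form
$0^{n_1}1\cdots0^{n_k}10^\infty$ with $k\geq0$, so $Z_T$ is countable. Let
$v(z)=(\nu(n_1),\dots,\nu(n_k))$. As $z'$ ranges over the other points of $Z_T$
in a sufficiently small cylinder around $z$, the node $v(z')$ ranges over exactly
the proper extensions of $v(z)$ in $T$. By induction on $\gamma$, it follows that
$Z_T^{(\gamma)}=\{z\in Z_T:r(v(z))\geq\gamma\}$. Only the root has rank at least
$\beta$, and it corresponds to $z=0^\infty$.
\end{proof}

With $\xi=\sqrt2\bmod1$ as before, define two subsets of $\T$:
\[
K_T^{+}=\xi+C_T,\qquad K_T^{\pm}=(\xi+C_T)\cup(\xi-C_T).
\]
If $T$ is computable, both are effectively closed, uniformly in $T$. Indeed, the
binary strings of length $n$ that pass the test defining $Z_T$ give finitely many
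closed arcs with computable endpoints. The unions of these arcs decrease to the
set in question. By compactness, a closed interval misses that set if and only if
it misses one of the unions, and this condition is computably enumerable.

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The set is $\Pi^1_1$ by Proposition~\ref{prop:upper}. From a program for a tree
$T$ we can compute the rules of $X_K$ for $K=K_T^+$. By
Theorem~\ref{thm:countable} and Lemma~\ref{lem:trees}, this SFT has TCPE if and
only if $T$ is well-founded. So every $\Pi^1_1$ set reduces to the set of SFTs
with TCPE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
The full shift on two symbols has rank $1$, by Lemma~\ref{lem:pairs}(1). The SFT
$X_\emptyset$ has rank $2$, by Proposition~\ref{prop:E2}. Every other computable
$\alpha\geq1$ is either $2+2\beta$ with $\beta\geq1$, or $2+2\beta+1$ with
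$\beta\geq0$. Here $\beta\leq\alpha$, so $\beta$ is computable. Let $T$ be a
computable tree of rank $\beta$. Whether $K$ is $K_T^+$ or $K_T^\pm$, we have
$K^{(\beta)}=\{\xi\}$. By Lemma~\ref{lem:circle}(1), the set $\T\setminus\{\xi\}$
then lies in a single $\sim_\beta$-class.

\textbf{Case 1.} For $\alpha=2+2\beta$ with $\beta\geq1$, take $K=K_T^+$. The
open arc $(\xi-\frac12,\xi)$ misses $K$, so $\xi\sim_\beta\xi-\frac12$. Thus
$\sim_\beta$ has one class, and $E_\alpha=X_K^2$ by
Proposition~\ref{prop:hierarchy}(1). For $\gamma<\beta$ the set $K^{(\gamma)}$ is
infinite, so it separates some $s$ and $t$. By
Proposition~\ref{prop:hierarchy}(2), all-red points of slopes $s$ and $t$ are not
related by $E_{2+2\gamma+1}$. Every ordinal below $\alpha$ is at most
$2+2\gamma+1$ for some $\gamma<\beta$, so the rank is $\alpha$.

\textbf{Case 2.} For $\alpha=2+2\beta+1$, take $K=K_T^\pm$. Now $\xi\in K$, and
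each $K^{(\gamma)}$ with $\gamma<\beta$ accumulates at $\xi$ from both sides. So
$\xi$ is alone in its $\sim_\beta$-class, and $E_{2+2\beta}\neq X_K^2$ by
Proposition~\ref{prop:hierarchy}(1). The periodic points have rational slopes, so
they lie in one $E_{2+2\beta}$-class. They are dense by Lemma~\ref{lem:islands}.
Hence $E_\alpha=X_K^2$, and the rank is $\alpha$.
\end{proof}

\end{document}
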